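\documentclass{amsart}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathbb{C}^{N}}
\newcommand{\CNp}{\mathbb{C}^{N'}}
\newcommand{\fps}[1]{\C[\![#1]\!]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\spanc}{span_\C}

\begin{document}
\title[Convergence of formal maps by commutators]{Formal maps of real
submanifolds in different dimensions: convergence by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lamel's theorem that a finitely nondegenerate formal
map $H$ between real-analytic generic submanifolds converges if the source is
of finite type. The rank criterion for Segre maps and the descent of
convergence along these maps are replaced by one commutator identity, which
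shows that $H(\lambda^q x)$ converges for some integer $q$. We also obtain the
companion results on finite jets, algebraicity, and maps of constant
degeneracy between hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $H$ send a generic real submanifold $M\subset\CN$ into a generic real
submanifold $M'\subset\CNp$, where $N$ and $N'$ are arbitrary. There are three
basic questions about the rigidity of $H$:
\begin{itemize}
\item If $H$ is formal and the manifolds are real-analytic, does $H$ converge?
\item Do finitely many derivatives at one point determine $H$?
\item If the manifolds are algebraic, is $H$ algebraic?
\end{itemize}

Lamel \cite{L} answered them for finitely nondegenerate maps, building on work
of Baouendi, Ebenfelt and Rothschild \cite{BER97,BER99}. Other convergence
theorems, several of them more general, are found in
\cite{BER00,Me2,Mi1,LM17,LM18}; see the surveys \cite{R,LM19}. Our purpose is
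to simplify the proof of Lamel's convergence theorem.

We first recall its hypotheses, placing the base points at the origin. Let $d$
be the codimension of $M$, let $n=N-d$, and let $L_1,\dots,L_n$ be a basis of
the CR vector fields of $M$. Let $\rho=(\rho_1,\dots,\rho_d)$ and
$\rho'=(\rho'_1,\dots,\rho'_{d'})$ be real defining functions of $M$ and $M'$,
regarded as power series in which $\zeta$ replaces $\bar Z$. A formal map
$H\in\fps{Z}^{N'}$ with $H(0)=0$ \emph{maps $M$ into $M'$} if the components of
$\rho'(H(Z),\bar H(\zeta))$ lie in the ideal $I$ generated by those of
$\rho(Z,\zeta)$. Consider the spaces
\begin{equation}\label{E:span}
\spanc\bigl\{L^\alpha\rho'_{j,Z'}(H(Z),\bar H(\zeta))\big|_0\colon
|\alpha|\le k,\ 1\le j\le d'\bigr\}\subset\CNp ,
\end{equation}
where $\rho'_{j,Z'}$ is the complex gradient. If their largest dimension is
$N'-s$ and is first attained at $k=k_0$, then $H$ is
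\emph{$(k_0,s)$-degenerate}. If $s=0$, it is \emph{$k_0$-nondegenerate}. The
manifold $M$ is of \emph{finite type} at $0$ if the Lie algebra generated by
its CR vector fields and their conjugates spans $\C T_0M$.

The main theorem is \cite[Theorem 1]{L}; it is also contained in Merker's
result on ``S-solvable'' maps \cite[Theorem 1.2.1]{Me2}.

\begin{thm}\label{T:conv}
Let $M\subset\CN$ and $M'\subset\CNp$ be real-analytic generic submanifolds
through $0$, with $M$ of finite type at $0$. Every $k_0$-nondegenerate formal
map $H\colon(\CN,0)\to(\CNp,0)$ which maps $M$ into $M'$ is convergent.
\end{thm}

The proofs known to us have three parts.
\begin{enumerate}[(A)]
\item An identity expressing $H$ through derivatives of $\bar H$ shows that
$H\circ v^k$ converges for each iterated Segre map $v^k$.
\item By the finite type criterion of Baouendi, Ebenfelt and Rothschild,
$v^k$ has generic rank $N$ for large $k$. This is a theorem in its own right;
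see \cite{BERbook,BER03,Me1}.
\item Convergence is passed from $H\circ v^k$ to $H$. As $v^k$ is not a
submersion at $0$, one either finds a submersive point in its zero fibre and
carries a formal identity over to that point, or uses a general theorem such
as that of Eakin and Harris \cite{EH}.
\end{enumerate}
We keep the idea of (A) and dispense with (B) and (C). Commutators of flows
give a chain of CR and anti-CR trajectories, depending holomorphically on
$(\lambda,x)\in\C\times\CN$, which ends exactly at $Z=\lambda^qx$. Hence
$H(\lambda^qx)$ converges. This series has the same coefficients as $H$, so
$H$ converges too. The proof occupies Section~\ref{S:def} and
\S\S\ref{S:basic}--\ref{S:proof}, and it uses only Taylor's formula and the
implicit function theorem.

Several ingredients are borrowed. The identity in (A) is that of
\cite{BER99,L}. Viewing Segre maps as compositions of flows on the
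complexification is due to Merker \cite{Me1}. Approximating brackets by
commutators of flows is the classical device behind the Chow--Rashevskii
theorem \cite{C,GSZ}. Right inverses of Segre maps with poles in auxiliary
parameters are familiar from jet parametrization \cite{BER99,LM07}, where they
are deduced from (B). What we add is the construction of the scaling map
directly from the brackets (Lemma~\ref{L:scale}), and the observation that
nothing further is then needed.

The next two theorems are proved in \S\ref{S:alg} and \S\ref{S:jets}.

\begin{thm}\label{T:alg}
If $M$ and $M'$ in Theorem~\ref{T:conv} are algebraic, then $H$ is algebraic.
\end{thm}

This corresponds to \cite[Theorem 5]{L}. The finite type hypothesis is not
written there, but it is needed: $e^Z-1$ is a $0$-nondegenerate map of
$\mathbb{R}\subset\C$ into itself.

\begin{thm}\label{T:jet}
Let $M$ and $M'$ be smooth generic submanifolds through $0$, with $M$ of
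codimension $d$ and of finite type at $0$. Let $H$ and $\tilde H$ be formal
maps or smooth CR maps of $(M,0)$ into $(M',0)$, with $H$ $k_0$-nondegenerate.
If their jets of order $(d+1)k_0$ at $0$ agree, then all their jets at $0$
agree. In particular, if both are holomorphic, they coincide near $0$.
\end{thm}

This gives \cite[Theorems 2 and 3]{L} with $K=d+1$, the general bound provided
by the proof there. Our proof again avoids (B).

Finally, let $M$ and $M'$ be hypersurfaces. A $(k_0,s)$-degenerate map is
\emph{constantly} $(k_0,s)$-degenerate if all minors of size $N'-s+1$ formed
from the rows $L^\alpha\rho'_{Z'}(H(Z),\bar H(\zeta))$ lie in $I$. As in
\cite{L}, we consider two situations:
\begin{enumerate}[(P1)]
\item $M'$ is strictly pseudoconvex at $0$.
\item $N'=N+1$, both hypersurfaces are Levi-nondegenerate at $0$, and $H$ is
transversal, that is, $\rho'(H(Z),\bar H(\zeta))=c(Z,\zeta)\rho(Z,\zeta)$ with
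$c(0)\ne0$.
\end{enumerate}

\begin{thm}\label{T:hyp}
Let $M$ and $M'$ be smooth hypersurfaces through $0$, with $M$ of finite type
at $0$. Let $H$ be a constantly $(k_0,s)$-degenerate formal map of $M$ into
$M'$, and assume {\rm(P1)} or {\rm(P2)}.
\begin{enumerate}[\rm(i)]
\item If $M$ and $M'$ are real-analytic (algebraic), then $H$ is convergent
(algebraic).
\item If $\tilde H$ is another constantly $(k_0,s)$-degenerate formal map of
$M$ into $M'$ with the same $2k_0$-jet at $0$, then $\tilde H=H$.
\end{enumerate}
\end{thm}

This contains \cite[Theorems 6 and 7]{L} and is proved in
Section~\ref{S:hyp}. Convergence in these two situations is now known without
constant degeneracy \cite{LM17,Mi2}; we do not reprove those results.

\section{Some definitions}\label{S:def}

Let $R=\fps{Z,\zeta}/I$. This is the ring of formal functions at $0$ on the
complexification $\cM=\{\rho(Z,\zeta)=0\}$ of $M$. If $M$ is real-analytic,
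$\cM$ is a germ of a complex manifold; otherwise it is understood formally.

Since $M$ is generic, we may order the coordinates as
$Z=(z,w)\in\C^n\times\C^d$, and correspondingly $\zeta=(\chi,\tau)$, so that
$\rho_w(0)$ and its conjugate $\rho_\tau(0)$ are invertible. Then both
$(Z,\chi)$ and $(z,\zeta)$ are coordinate systems on $\cM$. For
$1\le j\le n$ put
\[
L_j=\frac{\partial}{\partial\chi_j}\ \text{ in the coordinates }(Z,\chi),
\qquad
\bar L_j=\frac{\partial}{\partial z_j}\ \text{ in the coordinates }(z,\zeta).
\]
These are bases of the CR and anti-CR vector fields, and we call them the
\emph{basic fields}. By the Leibniz rule, the spaces \eqref{E:span} may be
computed with this basis. An element of $R$ is a series in $Z$ alone exactly
when all $L_j$ annihilate it. The flow of a basic field is a translation in
the corresponding coordinates. In particular,
\begin{equation}\label{E:flows}
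\text{the flow of $L_j$ preserves $Z$, and the flow of $\bar L_j$ preserves
$\zeta$.}
\end{equation}

A \emph{bracket of length $r\ge1$} is a vector field
$[X_1,[X_2,\dots,[X_{r-1},X_r]\dots]]$ with all $X_i$ basic. By the Jacobi
identity and the Leibniz rule, $M$ is of finite type at $0$ if and only if
the brackets span $T_0\cM$.

Since $\rho$ is real, $f^*(Z,\zeta)=\bar f(\zeta,Z)$ defines an antilinear
involution of $R$, and $(L_jf)^*=\bar L_jf^*$. A formal map $H$ maps $M$ into
$M'$ if and only if $\rho'(H,H^*)=0$ in $R$.

\section{Nondegenerate mappings}

\subsection{The basic identity}\label{S:basic}
Fix $k\ge0$, and write $Jf=(L^\beta f)_{|\beta|\le k}$ and
$\bar Jf=(\bar L^\beta f)_{|\beta|\le k}$. We say that a tuple $F$ of formal
series in $Z$ \emph{satisfies a basic identity of order $k$} if
\begin{equation}\label{E:basic}
F=\Psi(JF^*)\quad\text{in }R
\end{equation}
for a power series map $\Psi$ centred at $JF^*(0)$. Applying the involution
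gives
\begin{equation}\label{E:basicbar}
F^*=\bar\Psi(\bar JF).
\end{equation}

\begin{prop}\label{P:basic}
A $k_0$-nondegenerate formal map $H$ of $M$ into $M'$ satisfies a basic
identity of order $k_0$. If $\rho'$ is convergent (algebraic), so is $\Psi$.
The same $\Psi$ serves for every formal map of $M$ into $M'$ with the same
$k_0$-jet as $H$.
\end{prop}

\begin{proof}
Take $k=k_0$ and treat $Z'$ as a parameter. For $|\alpha|\le k_0$, the chain
rule gives
\[
L^\alpha\bigl[\rho'_j(Z',H^*)\bigr]=\Phi_{j\alpha}(Z',JH^*),
\]
where $\Phi_{j\alpha}(Z',\Lambda)$ is a universal polynomial in the
$\Lambda_\beta$, $\beta\neq0$, and the derivatives of $\rho'_j$ at
$(Z',\Lambda_0)$. Since the $L_i$ annihilate $H$, substituting $Z'=H$ commutes
with $L^\alpha$. Therefore
\begin{equation}\label{E:Phi}
\Phi_{j\alpha}(H,JH^*)=0,\qquad
\frac{\partial\Phi_{j\alpha}}{\partial Z'}(H,JH^*)
=L^\alpha\rho'_{j,Z'}(H,H^*).
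\end{equation}
By nondegeneracy, $N'$ of the equations $\Phi_{j\alpha}(Z',\Lambda)=0$ have an
invertible Jacobian in $Z'$ at $(0,JH^*(0))$. Let $Z'=\Psi(\Lambda)$ be their
solution, given by the implicit function theorem. Its uniqueness yields
$H=\Psi(JH^*)$. The construction depends only on $\rho'$ and $JH^*(0)$, and
the latter is determined by the $k_0$-jet of $H$.
\end{proof}

\subsection{Convergence along a map}\label{S:adm}
In \S\S\ref{S:adm}--\ref{S:proof}, $M$ is real-analytic and $F$ satisfies
\eqref{E:basic} with $\Psi$ convergent.

For a holomorphic germ $\varphi\colon(\C^p,0)\to(\cM,0)$, let $R_\varphi$ be
the set of $f\in R$ such that $(Df)\circ\varphi$ converges for every
differential operator $D$ on $\cM$ with holomorphic coefficients. No common
radius of convergence is required. It suffices to test the partial derivatives
of all orders in one coordinate system. We note two properties.
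\begin{enumerate}[(a)]
\item $R_\varphi$ is stable under the basic fields. If
$f=(f_1,\dots,f_l)$ has components in $R_\varphi$ and $\Theta$ is a convergent
series centred at $f(0)$, then $\Theta(f)\in R_\varphi$. Indeed, each partial
derivative of $\Theta(f)$ is a polynomial in the series
$(\partial^\gamma\Theta)(f)$ and the partial derivatives of the $f_i$.
\item A series $f(Z)$ lies in $R_\varphi$ if and only if all
$(\partial^\alpha f)(Z\circ\varphi)$ converge, as one sees in the coordinates
$(Z,\chi)$. The same holds with $\zeta$ in place of $Z$.
\end{enumerate}
Call $\varphi$ \emph{admissible} if the components of $F$ lie in $R_\varphi$.

\begin{lem}\label{L:adm}
The constant map $0$ is admissible. If $\varphi$ is admissible, then so are
$\varphi\circ\theta$ and $y\mapsto\exp(\sigma(y)X)(\varphi(y))$, for any basic
field $X$ and any holomorphic germs $\theta$ and $\sigma$ vanishing at $0$.
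\end{lem}

\begin{proof}
Only the assertion about flows needs proof. By \eqref{E:basic},
\eqref{E:basicbar} and (a), the components of $F$ lie in $R_\varphi$ if and
only if those of $F^*$ do. So by (b), admissibility can be decided from
$Z\circ\varphi$ alone, and also from $\zeta\circ\varphi$ alone. By
\eqref{E:flows}, the flow of $X$ leaves one of these two maps unchanged.
\end{proof}

\subsection{Commutators}\label{S:comm}
This is where finite type enters.

\begin{lem}\label{L:scale}
If $M$ is of finite type at $0$, there are an integer $q\ge1$ and an
admissible germ $\varphi\colon(\C\times\CN,0)\to(\cM,0)$ such that
\[
Z\circ\varphi(\lambda,x)=\lambda^qx .
\]
\end{lem}

\begin{proof}
Let $\lambda$ and $t=(t_1,\dots,t_N)$ be parameters. A \emph{word} is a product
\[
W=e^{\sigma_1X_1}\cdots e^{\sigma_lX_l},\qquad
X_i\text{ basic},\quad \sigma_i\in\lambda\,\C[\lambda,t].
\]
We regard it as a formal series in $\lambda$ whose coefficients are
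differential operators on $\cM$ depending polynomially on $t$. Words form a
group. Taylor's formula $e^{\sigma X}f=f\circ\exp(\sigma X)$ shows that, for
holomorphic $f$,
\begin{equation}\label{E:word}
(Wf)(0)=f\circ\varphi_W,\qquad
\varphi_W(\lambda,t)=\exp(\sigma_lX_l)\circ\dots\circ\exp(\sigma_1X_1)(0).
\end{equation}
The germ $\varphi_W$ is holomorphic, and it is admissible by
Lemma~\ref{L:adm}.

Suppose $U=1+\lambda^iX+O(\lambda^{i+1})$ and
$V=1+\lambda^jY+O(\lambda^{j+1})$ are words, where $i,j\ge1$ and
$O(\lambda^m)$ denotes a multiple of $\lambda^m$. Then
\begin{equation}\label{E:comm}
UVU^{-1}V^{-1}=1+[U-1,V-1]\,U^{-1}V^{-1}
=1+\lambda^{i+j}[X,Y]+O(\lambda^{i+j+1}).
\end{equation}

The map $Z\colon\cM\to\CN$ is a submersion and the brackets span $T_0\cM$. So
there are brackets $Y_1,\dots,Y_N$ for which the vectors $b_j=(Y_jZ)(0)$ form
a basis of $\CN$. Let $q$ be the largest of their lengths. If
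$Y_j=[X_1,\dots,[X_{r-1},X_r]\dots]$, start with
$V=e^{\lambda^{q-r+1}t_jX_r}$ and replace $V$ by $UVU^{-1}V^{-1}$ for
$U=e^{\lambda X_{r-1}},\dots,e^{\lambda X_1}$ in turn. By \eqref{E:comm}, the
result is a word
\[
W_j=1+\lambda^qt_jY_j+O(\lambda^{q+1}).
\]
For $W=W_1\cdots W_N$, formula \eqref{E:word} with $f=Z$ now gives
\[
Z\circ\varphi_W(\lambda,t)
=\lambda^q\Bigl(\sum_{j=1}^Nt_jb_j+\lambda E(\lambda,t)\Bigr),
\]
where $E$ is holomorphic because the left side is. The map
\[
(\lambda,t)\mapsto(\lambda,x),\qquad x=\sum_{j=1}^N t_jb_j+\lambda E(\lambda,t),
\]
fixes $0$ and has an invertible differential there. If $\theta$ is its
inverse, then $\varphi=\varphi_W\circ\theta$ is admissible and
$Z\circ\varphi=\lambda^qx$.
\end{proof}

\begin{ex}
For the Heisenberg hypersurface, $\cM=\{w-\tau=2iz\chi\}$. Take $Y_1=\bar L$
and $Y_2=[L,\bar L]$. Then $q=2$,
\[
W=e^{\lambda^2t_1\bar L}\,e^{\lambda L}e^{\lambda t_2\bar L}
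e^{-\lambda L}e^{-\lambda t_2\bar L},\qquad
Z\circ\varphi_W=\lambda^2(t_1,2it_2).
\]
\end{ex}

\subsection{Proof of Theorem~\ref{T:conv}}\label{S:proof}
In view of Proposition~\ref{P:basic}, it suffices to prove the following.

\begin{prop}\label{P:conv}
Let $M$ be real-analytic and of finite type at $0$. If $F$ satisfies a basic
identity with $\Psi$ convergent, then $F$ is convergent.
\end{prop}

\begin{proof}
Write $F=\sum F_\alpha Z^\alpha$ and take $\varphi$ from Lemma~\ref{L:scale}.
Since $\varphi$ is admissible, the series
\[
F\circ\varphi=F(\lambda^qx)=\sum_\alpha F_\alpha\lambda^{q|\alpha|}x^\alpha
\]
converges. Hence $|F_\alpha|\,\varepsilon^{(q+1)|\alpha|}$ is bounded for some
$\varepsilon>0$, and $F$ converges.
\end{proof}

\subsection{Proof of Theorem~\ref{T:alg}}\label{S:alg}
We show that if $M$ and $\Psi$ in Proposition~\ref{P:conv} are algebraic, then
so is $F$. Algebraic power series form a ring which is closed under
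differentiation, composition and the implicit function theorem
\cite[Chapter 5]{BERbook}. The two coordinate systems on $\cM$ are
algebraically related, so the flows of the basic fields are algebraic. Thus
\S\ref{S:adm} and \S\ref{S:comm} remain valid with ``algebraic'' in place of
``convergent'' and ``holomorphic''.

Consequently each component $f$ of $F$ satisfies
$P(\lambda,x,f(\lambda^qx))=0$ for a nonzero polynomial $P$. Since $f$
converges, we may fix a small $\lambda\ne0$ for which $P(\lambda,\cdot,\cdot)$
is nonzero. Then $P(\lambda,\lambda^{-q}Z,f(Z))=0$, so $f$ is algebraic. \qed

\subsection{Proof of Theorem~\ref{T:jet}}\label{S:jets}
Now $M$ is only smooth, and of finite type at $0$. The Taylor series of a
smooth CR function is an element of $R$ annihilated by the $L_j$, hence a
series in $Z$. So we need only treat formal maps.

Let $P_0$ be the maximal ideal of $R$, and define
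\[
P_{i+1}=
\begin{cases}
\{f\in R\colon L^\alpha f\in P_i\text{ for all }\alpha\}, & i\text{ even},\\
\{f\in R\colon \bar L^\alpha f\in P_i\text{ for all }\alpha\}, & i\text{ odd}.
\end{cases}
\]

\begin{lem}\label{L:primes}
The $P_i$ are prime ideals, and $P_{d+2}=0$.
\end{lem}

\begin{proof}
We use the Taylor homomorphism, a standard tool of differential algebra. For
even $i$, the set $P_{i+1}$ is the kernel of the ring homomorphism
\[
R\to(R/P_i)[\![y_1,\dots,y_n]\!],\qquad
f\mapsto\sum_\alpha(L^\alpha f\bmod P_i)\,y^\alpha/\alpha! ,
\]
and likewise for odd $i$. By induction all $P_i$ are prime.

Clearly $P_{i+1}\subset P_i$, and $P_{i+1}$ is stable under the commuting
fields used to define it. Suppose $P_{i+1}=P_i$ for some $i\ge1$. Then $P_i$
is stable under all basic fields, hence under all brackets. By finite type it
is stable under the partial derivatives in a coordinate system, since these
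are $R$-linear combinations of brackets. Every nonzero series has a derivative
which is a unit, so $P_i=0$. Thus the chain $P_1\supset P_2\supset\cdots$
decreases strictly until it reaches $0$.

The coordinates $(Z,\chi)$ show that $P_1=(Z)$. Hence
$R/P_1=\fps{\zeta}/(\rho(0,\zeta))$, and $P_1=(z,\rho(0,\zeta))$. Expanding
$f=\sum f_\alpha(\zeta)z^\alpha$, we see that $P_2=(\rho(0,\zeta))$. By Krull's
height theorem, a prime ideal generated by $d$ elements has height at most
$d$. Therefore $P_{d+2}=0$.
\end{proof}

Let $P_i^{[m]}$ be the ideal of those $f\in R$ whose partial derivatives of
order at most $m$ all lie in $P_i$. It does not depend on the coordinates, and
vector fields map $P_i^{[m+1]}$ into $P_i^{[m]}$. A tuple is said to lie in an
ideal if its components do. We have
\begin{equation}\label{E:step}
f\in P_i^{[m]}\ \Longrightarrow\ f\in P_{i+1}^{[m]}
\qquad\text{if $f=f(Z)$ and $i$ is even, or $f=f(\zeta)$ and $i$ is odd.}
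\end{equation}
Indeed, in the first case the $L_j$ annihilate all partial derivatives of $f$
in the coordinates $(Z,\chi)$, and the second case is symmetric.

Suppose $F$ and $\tilde F$ satisfy the same basic identity of order $k$, with
the same centre, and put $G=F-\tilde F$. Subtracting the two identities shows
that $G$ lies in the ideal generated by $JG^*$, and $G^*$ in the ideal
generated by $\bar JG$. Hence
\begin{equation}\label{E:loss}
G^*\in P_i^{[m+k]}\Longrightarrow G\in P_i^{[m]},\qquad
G\in P_i^{[m+k]}\Longrightarrow G^*\in P_i^{[m]}.
\end{equation}

\begin{lem}\label{L:unique}
In this situation, if $G^*\in P_1^{[dk]}$, then $G=0$.
\end{lem}

\begin{proof}
Using \eqref{E:step} and \eqref{E:loss} alternately, we obtain
$G^*\in P_2^{[dk]}$, then $G\in P_3^{[(d-1)k]}$, then
$G^*\in P_4^{[(d-2)k]}$, and so on. After $d$ uses of \eqref{E:loss}, either
$G$ or $G^*$ lies in $P_{d+2}^{[0]}=0$.
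\end{proof}

In Theorem~\ref{T:jet}, the maps $H$ and $\tilde H$ satisfy the same basic
identity of order $k_0$, by Proposition~\ref{P:basic}. The hypothesis says that
$G=H-\tilde H\in P_0^{[(d+1)k_0]}$. By \eqref{E:step} and \eqref{E:loss},
$G^*\in P_1^{[dk_0]}$, and Lemma~\ref{L:unique} gives $G=0$. \qed

\section{Levi-nondegenerate and strictly pseudoconvex targets}\label{S:hyp}

We keep the hypotheses of Theorem~\ref{T:hyp} and take $k=k_0$. As in
\cite{L}, the $s$ missing equations for $H$ come from conjugating the linear
relations among the gradients. Treating the coefficients of these relations as
additional unknowns reduces the theorem to the results above.

\subsection{The basic identity for maps of constant degeneracy}

\begin{prop}\label{P:hyp}
There is a matrix $a$ of formal series in $Z$ such that
\begin{equation}\label{E:hyp}
H=\Psi_1(JH^*,a^*),\qquad a=\Psi_2(H,JH^*),
\end{equation}
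where $\Psi_1$ and $\Psi_2$ are power series centred at the values of their
arguments at $0$. They are convergent (algebraic) if $\rho'$ is. Every
constantly $(k_0,s)$-degenerate $\tilde H$ with the same $k_0$-jet satisfies
the same identities, with a matrix $\tilde a$ such that $\tilde a(0)=a(0)$.
\end{prop}

\begin{proof}
Put $\ell=N'-s$ and $r=\rho'_{Z'}(H,H^*)$. Choose
$\alpha^1,\dots,\alpha^\ell$ of length at most $k_0$ so that the matrix $e$
with rows $L^{\alpha^i}r$ has rank $\ell$ at $0$. After reordering the
coordinates $Z'$, we have $e=(e',e'')$ with $e'$ invertible. Set
\[
a=-(e')^{-1}e'',\qquad A=\begin{pmatrix}a\\ \mathrm{Id}_s\end{pmatrix}.
\]
By \eqref{E:Phi}, $a$ has the form $\Psi_2(H,JH^*)$.

Each entry of $(L^\beta r)A$ is a minor of size $\ell+1$ divided by $\det e'$.
Constant degeneracy therefore gives $(L^\beta r)A=0$ for all $\beta$. In
particular $eA=0$ and $(L_je)A=0$, so that $e'L_ja=0$. Thus $a$ is a series in
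$Z$.

Conjugating $rA=0$ and using \eqref{E:Phi}, we find that $Z'=H$ solves the
$N'$ equations
\begin{equation}\label{E:system}
\Phi_{1\alpha^i}(Z',JH^*)=0\quad(1\le i\le\ell),\qquad
\rho'_{\zeta'}(Z',H^*)A^*=0.
\end{equation}
Let $\cL'(x,y)=\sum\rho'_{Z'_i\zeta'_j}(0)x_i\bar y_j$. Its restriction to
$T'=\ker r(0)$ is the Levi form of $M'$. Let
\[
V=\ker e(0)=A(0)\C^s\subset T'.
\]
The kernel of the Jacobian of \eqref{E:system} in $Z'$ at the origin consists
of the $x\in V$ with $\cL'(x,V)=0$. So the implicit function theorem yields
$\Psi_1$ once we know that $\cL'$ is nondegenerate on $V$.

Under (P1) this holds because $\cL'$ is definite on $T'$. Under (P2), let
$\cL$ be the Levi form of $M$ on $T=\ker\rho_Z(0)$, and let $B=H_Z(0)$.
Differentiating $\rho'(H(Z),\bar H(\zeta))=c\rho$ at $0$ gives $BT\subset T'$
and
\[
\cL'(Bx,By)=c(0)\cL(x,y),\qquad x,y\in T.
\]
Hence $BT$ is a nondegenerate hyperplane in the nondegenerate space $T'$, and
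its orthogonal complement is a nondegenerate line. Write
$L_j|_0=\bar y_j\cdot\partial/\partial\zeta$; the vectors $y_j$ form a basis
of $T$. For $x\in V$ we have $\cL'(x,By_j)=(L_jr)(0)x=0$. So $V$ is either
zero or that line, and $\cL'$ is nondegenerate on $V$.

All the choices made, as well as $a(0)$, $\Psi_1$ and $\Psi_2$, depend only on
$\rho'$ and $JH^*(0)$. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{T:hyp}}
Substituting the first identity of \eqref{E:hyp} into the second shows that
$F=(H,a)$ satisfies a basic identity of order $k_0$. Part (i) follows from
Proposition~\ref{P:conv} and \S\ref{S:alg}.

For (ii), put $G=H-\tilde H$ and $g=a-\tilde a$. Subtracting the identities
\eqref{E:hyp} for the two maps, and conjugating, gives the ideal memberships
\[
g\in(G,JG^*),\qquad G^*\in(\bar JG,g),\qquad g^*\in(G^*,\bar JG).
\]
By hypothesis $G,G^*\in P_0^{[2k_0]}$, so $g\in P_0^{[k_0]}$. By
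\eqref{E:step}, $G\in P_1^{[2k_0]}$ and $g\in P_1^{[k_0]}$. The last two
memberships then give $G^*,g^*\in P_1^{[k_0]}$. Lemma~\ref{L:unique}, applied
with $d=1$ to $(H,a)$ and $(\tilde H,\tilde a)$, shows that $H=\tilde H$. \qed

\end{document}
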